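\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\dot{B}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Schr\"odinger maps]
{Schr\"odinger maps in the critical Besov space: a short proof of
global well-posedness in dimensions $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu--Kenig and Bejenaru that
the problem
\begin{equation*}
\partial_ts=s\times\Delta s\ \text{ on }\R^d\times\R,\qquad s(0)=s_0,
\end{equation*}
is globally well-posed, with Lipschitz dependence on the data, when
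$d\geq3$ and $s_0$ is close to a constant in $\B^{d/2}_{2,1}$. The
nonlinear estimate follows from two averaging operations and the Leibniz
rule, with no dyadic decomposition in modulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the Cauchy problem for Schr\"odinger maps
$s:\R^d\times\R\to\Sp\subset\R^3$,
\begin{equation}\label{SM}
\begin{cases}
\partial_ts=s\times\Delta s;\\
s(0)=s_0.
\end{cases}
\end{equation}
Throughout, $d\geq3$. Our purpose is to simplify the proof of the small
data theorem in the critical Besov space.

Let $P_\lambda$, $\lambda\in2^{\Z}$, be the usual smooth Littlewood--Paley
projections to the annuli $\{\lambda/2\leq|\xi|\leq2\lambda\}$. For
$\sigma\geq d/2$, the space $\B^\sigma$ consists of the bounded continuous
functions $\phi:\R^d\to\C$ such that $\phi=\sum_\lambda P_\lambda\phi$ and
\begin{equation*}
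\|\phi\|_{\B^\sigma}=\sum_\lambda\max(\lambda^{d/2},\lambda^\sigma)
\|P_\lambda\phi\|_{L^2_x}<\infty.
\end{equation*}
The Fr\'echet space $\B^\infty=\bigcap_\sigma\B^\sigma$ can also be
described by the seminorms $\|\partial^m\phi\|_{\B^{d/2}}$, where $m$ runs
over all multi-indices. Given $Q\in\Sp$, let $\B^\sigma_Q$ be the set of
maps $s:\R^d\to\Sp$ for which the components of $s-Q$ lie in $\B^\sigma$.
We write $B(\epsilon)\subset\B^{d/2}$ and $B_Q(\epsilon)\subset\B^{d/2}_Q$
for the open balls of radius $\epsilon$ about $0$ and $Q$.

\begin{theorem}[\cite{IK2}; see also \cite{Be2}]\label{main1}
Let $d\geq3$ and $Q\in\Sp$. There exist
$0<\epsilon_0\leq\overline\epsilon_0$ such that the following hold.

(a) For each $s_0\in\B^\infty_Q\cap B_Q(\epsilon_0)$, the problem
\eqref{SM} has exactly one solution
\begin{equation*}
s\in C(\R:\B^\infty_Q\cap B_Q(\overline\epsilon_0)).
\end{equation*}

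(b) Any two such solutions satisfy
\begin{equation}\label{lip1}
\sup_{t\in\R}\|s(t)-s'(t)\|_{\B^{d/2}}\leq C\|s_0-s_0'\|_{\B^{d/2}},
\end{equation}
and the map $s_0\mapsto s$ has a unique Lipschitz extension
$B_Q(\epsilon_0)\to C(\R:B_Q(\overline\epsilon_0))$.
\end{theorem}

This is the main theorem of Ionescu and Kenig \cite{IK2}. Global
well-posedness in the same space was obtained independently by Bejenaru
\cite{Be2}. The proof in \cite{IK2} combines local smoothing and maximal
function estimates (see \cite{IK1}, and earlier \cite{KPV}, \cite{LP}) with
the null structure found in \cite{Be1}. These are our ingredients as well.
Weaker smallness conditions were later treated by gauge methods, for
instance in \cite{BIKT} and \cite{Do}; the dependence on the data stated
there at the critical regularity is continuous rather than Lipschitz.
Recently Bejenaru \cite{Be3} gave another proof of the Besov result, based
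on an augmented $V^2$ space and on bilinear restriction theory. That proof
also covers $d=2$, which ours does not.

The simplest earlier proof that we know, and the closest to ours, is
contained in the work of Guo and Huang \cite{GH} on the
Landau--Lifshitz--Gilbert equation. We use their resolution space, with
minor changes. In particular we take from them the norm
$\|(i\partial_t+\Delta)u\|_{L^2}$, and the idea of placing the coefficient
of the nonlinearity in a separate algebra. In \cite{GH}, as in \cite{IK2},
the algebra property and the nonlinear estimate are proved by a case
analysis over the frequencies and modulations of the factors. The main
contribution of this paper is to remove that analysis.

As in \cite{IK2}, we rotate so that $Q=(0,0,1)$ and pass to the
stereographic coordinate
\begin{equation}\label{stereo}
u=\frac{s_1+is_2}{1+s_3},\qquad
s=\frac{(2\operatorname{Re}u,\,2\operatorname{Im}u,\,1-|u|^2)}{1+|u|^2}.
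\end{equation}
In this coordinate $s\times{}$ acts on tangent vectors as multiplication by
$i$, and the tangential part of $\Delta s$ is
$\Delta u-\Gamma(u)\nabla u\cdot\nabla u$, where
\begin{equation*}
\Gamma(u)=\frac{2\overline u}{1+|u|^2},\qquad
\nabla u\cdot\nabla v=\sum_{j=1}^d\partial_ju\,\partial_jv.
\end{equation*}
With $H=i\partial_t+\Delta$, the problem \eqref{SM} therefore becomes
\begin{equation}\label{NLS}
\begin{cases}
Hu=\Gamma(u)\nabla u\cdot\nabla u;\\
u(0)=\phi.
\end{cases}
\end{equation}

\begin{theorem}\label{main2}
Let $d\geq3$. There exist $0<\epsilon_1\leq\overline\epsilon_1$ such that
the following hold.

(a) For each $\phi\in\B^\infty\cap B(\epsilon_1)$, the problem \eqref{NLS}
has exactly one solution $u\in C(\R:\B^\infty\cap B(\overline\epsilon_1))$.

(b) Any two such solutions satisfy
\begin{equation*}
\sup_{t\in\R}\|u(t)-u'(t)\|_{\B^{d/2}}\leq C\|\phi-\phi'\|_{\B^{d/2}},
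\end{equation*}
and the map $\phi\mapsto u$ has a unique Lipschitz extension
$B(\epsilon_1)\to C(\R:B(\overline\epsilon_1))$.
\end{theorem}

Theorem \ref{main2} implies Theorem \ref{main1}. Indeed, $\B^{d/2}$ is a
Banach algebra (Lemma \ref{product}), so Neumann series show that the two
maps in \eqref{stereo} are Lipschitz near $Q$ and $0$ in the $\B^{d/2}$
distance. By the quotient rule they are continuous in the $\B^\infty$
topology on the same neighborhoods. It remains to choose
$\overline\epsilon_0\ll\epsilon_1$ and then
$\epsilon_0\ll\overline\epsilon_0$.

We explain the idea of the proof. One has to estimate
$G\,\nabla u\cdot\nabla v$, where $u$ has frequency $\alpha\leq1$ and $v$
has frequency $1$. Apart from a Besov bound, we ask only that $G$ be
parabolically H\"older continuous of order $1/2$ in the maximal function
norm. This property passes trivially to products. We average $G$ over
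distances $\alpha^{-1}$ and times $\alpha^{-2}$ to get a function $g$, and
we average $v$ along the free flow over times $\alpha^{-1}$ to get a
function $w$. With $\psi=gu$, the Leibniz rule gives
\begin{align}
G\nabla u&=\nabla\psi+(G-g)\nabla u-u\nabla g,\label{id1}\\
2\nabla\psi\cdot\nabla v&=H(\psi w)-wH\psi-\psi Hw
+2\nabla\psi\cdot\nabla(v-w).\label{id2}
\end{align}
The second formula is the null identity of \cite{IK2}, applied to $\psi$
and $w$. Every term is now estimated by the inequalities of H\"older and
Bernstein. The same computation covers the low--high, balanced, and
high--high to low interactions, and no modulation projections appear.

Section \ref{notation} introduces the spaces. Section \ref{proof} derives
Theorem \ref{main2} from one linear and one trilinear estimate, both at the
regularity $d/2$ only. The linear estimate is proved in section
\ref{linear}, and the identities \eqref{id2} and \eqref{id1} are exploited
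in sections \ref{bilinear} and \ref{trilinear}. Besides elementary Fourier
analysis and calculus in Banach spaces, the only result used without proof
is the Strichartz estimate \cite{KT}: for $d\geq3$,
\begin{equation}\label{strichartz}
\|e^{it\Delta}\phi\|_{L^2_tL^{2d/(d-2)}_x}\leq C\|\phi\|_{L^2_x}.
\end{equation}

\section{Notation and preliminary lemmas}\label{notation}

Implicit constants depend only on $d$, and $\|\cdot\|_p$ is the norm of
$L^p(\R^d\times\R)$. A function \emph{has frequency} $\lambda$ if its
Fourier transform in $x$ is supported in
$\{\lambda/2\leq|\xi|\leq2\lambda\}$. We write
\begin{equation*}
W(t)=e^{it\Delta},\qquad \D f(t)=-i\int_0^tW(t-t')f(t')\,dt'.
\end{equation*}
Then $H=W(t)\,i\partial_t\,W(-t)$ and $H\D f=f$.

For $1\leq j\leq d$ let $L^{p,q}_j=L^p_{x_j}L^q_{x',t}$, where $x'$ stands
for the other $d-1$ space variables. The maximal function norm, the
smoothing norm, and the corresponding norm for forcing terms are
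\begin{equation*}
\|a\|_M=\max_j\|a\|_{L^{2,\infty}_j},\qquad
\|v\|_S=\sup_{\|a\|_M\leq1}\|av\|_2,\qquad
\|f\|_Y=\max_j\|f\|_{L^{1,2}_j}.
\end{equation*}
By H\"older's inequality $\|v\|_S\leq\|v\|_{L^{\infty,2}_j}$ for each $j$,
and
\begin{equation}\label{holder}
\|av\|_2\leq\|a\|_M\|v\|_S,\qquad \|af\|_Y\leq\|a\|_M\|f\|_2.
\end{equation}
In place of an $X^{0,1/2,\infty}$ norm we use its finite difference form
\begin{equation*}
[v]=\sup_{h>0}h^{-1/2}\|W(-h)v(\cdot+h)-v\|_2,
\end{equation*}
where the shift is in time. Let $Z_\lambda$ be the space of functions
$u\in C(\R:L^2_x)$ of frequency $\lambda$ with finite norm
\begin{equation*}
\begin{split}
\|u\|_{Z_\lambda}={}&\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tL^{2d/(d-2)}_x}
+\lambda^{-(d-1)/2}\|u\|_M+\lambda^{1/2}\|u\|_S\\
&+[u]+\lambda^{-1}\|Hu\|_2.
\end{split}
\end{equation*}
All these norms are translation invariant. Hence $P_\lambda$ is bounded in
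each of them, and on functions with spatial spectrum in
$\{|\xi|\lesssim\lambda\}$ a space derivative costs a factor $C\lambda$.
If $\lambda^{d/2}\|u\|_{Z_\lambda}\leq1$, the definition and Bernstein's
inequality give
\begin{equation}\label{basic}
\begin{gathered}
\|u\|_\infty+\|\nabla u\|_{L^2_tL^\infty_x}\lesssim1,\qquad
\|u\|_M\leq\lambda^{-1/2},\\
\|u\|_S\leq\lambda^{-(d+1)/2},\qquad \|Hu\|_2\leq\lambda^{1-d/2}.
\end{gathered}
\end{equation}

The space $F$ of solutions and the space $A$ of coefficients are the
subspaces of $C(\R:\B^{d/2})$ defined by the norms
\begin{align*}
\|u\|_F&=\sum_\lambda\lambda^{d/2}\|P_\lambda u\|_{Z_\lambda},\\
\|G\|_A&=\sum_\lambda\lambda^{d/2}\|P_\lambda G\|_{L^\infty_tL^2_x}
+\sup_{(y,h)\neq0}\frac{\|\delta_{y,h}G\|_M}{(|y|+|h|^{1/2})^{1/2}},
\end{align*}
where $\delta_{y,h}G(x,t)=G(x+y,t+h)-G(x,t)$. Both norms dominate the norm
of $L^\infty_t\B^{d/2}$ and are lower semicontinuous with respect to it, so
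$F$ and $A$ are complete. Both are invariant under the dilations
$u\mapsto u(\beta x,\beta^2t)$, $\beta\in2^\Z$. These dilations also
preserve $\lambda^{d/2}\|u\|_{Z_\lambda}$, with $\lambda$ changed to
$\beta\lambda$.

We first recall the classical product rule.

\begin{lemma}\label{product}
For $a=\sum_\lambda P_\lambda a$ put
$|a|_\sigma=\sum_\lambda\lambda^\sigma\|P_\lambda a\|_{L^2_x}$. If
$\sigma_1,\sigma_2\in(0,d/2]$ then
\begin{equation*}
|ab|_{\sigma_1+\sigma_2-d/2}\lesssim_{\sigma_1,\sigma_2}
|a|_{\sigma_1}|b|_{\sigma_2}.
\end{equation*}
The same holds with $L^\infty_tL^2_x$ in place of $L^2_x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{product}]
By summation and symmetry, we may assume that $a,b$ have frequencies
$\alpha\leq\beta$. Bernstein's inequality gives
$\|P_\lambda(ab)\|_{L^2_x}\lesssim
\min(\alpha,\lambda)^{d/2}\|a\|_{L^2_x}\|b\|_{L^2_x}$.
The left side vanishes unless $\lambda\approx\beta$ or
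$\lambda\lesssim\alpha\approx\beta$. In both cases the sum over $\lambda$
of $\lambda^{\sigma_1+\sigma_2-d/2}\min(\alpha,\lambda)^{d/2}$ is
$O(\alpha^{\sigma_1}\beta^{\sigma_2})$.
\end{proof}

\begin{lemma}\label{algebra}
We have $\|\overline G\|_A=\|G\|_A$,
$\|GG'\|_A\lesssim\|G\|_A\|G'\|_A$, and $\|u\|_A\lesssim\|u\|_F$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{algebra}]
The first claim is clear. The second follows from Lemma \ref{product} and
the pointwise bound
\begin{equation*}
|\delta_{y,h}(GG')|\leq\|G\|_\infty|\delta_{y,h}G'|
+\|G'\|_\infty|\delta_{y,h}G|.
\end{equation*}
For the third, let $\lambda^{d/2}\|u\|_{Z_\lambda}\leq1$ and
$\ell=|y|+|h|^{1/2}$. We need $\|\delta_{y,h}u\|_M\lesssim\ell^{1/2}$. If
$\lambda\ell\geq1$, this follows from $\|u\|_M\leq\lambda^{-1/2}$. If
$\lambda\ell\leq1$, we integrate $\partial_tu=i\Delta u-iHu$. Applying the
Cauchy--Schwarz inequality in $t$ and Bernstein's inequality in $x'$ to the
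term $Hu$, and then \eqref{basic}, we get
\begin{equation*}
\begin{split}
\|\delta_{y,h}u\|_M&\lesssim|y|\,\|\nabla u\|_M+|h|\,\|\Delta u\|_M
+|h|^{1/2}\lambda^{(d-1)/2}\|Hu\|_2\\
&\lesssim\ell\lambda^{1/2}+\ell^2\lambda^{3/2}\lesssim\ell^{1/2}.
\end{split}
\end{equation*}
This proves the third claim.
\end{proof}

The seminorm $[v]$ enters the nonlinear estimates only through the next
lemma.

\begin{lemma}\label{average}
If $\|v\|_{Z_1}\leq1$ and $\alpha>0$, there is a function $w$ of frequency
$1$ such that
\begin{equation}\label{wbounds}
\|w\|_{L^\infty_tL^2_x}\leq1,\qquad\|v-w\|_2\leq\alpha^{-1/2},\qquad
\|Hw\|_2\leq\alpha^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{average}]
Take $w(t)=\alpha\int_0^{1/\alpha}W(-h)v(t+h)\,dh$. The first two bounds
follow from Minkowski's inequality, and the third from the formula
$Hw(t)=i\alpha\big(W(-1/\alpha)v(t+1/\alpha)-v(t)\big)$.
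\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof}

The proof rests on two dyadic estimates, which are established in Lemma
\ref{lin} and Lemma \ref{tri}.

$\bullet$ Let $\phi\in L^2_x$ and $f=f_1+f_2+Hz$, where
$f_1,f_2,z,Hz\in L^2_{x,t}$. If all these functions have frequency
$\lambda$, then
\begin{equation}\label{LIN}
\begin{split}
\|W(t)\phi+\D f\|_{Z_\lambda}\lesssim{}&\|\phi\|_{L^2_x}
+\|f_1\|_{L^1_tL^2_x}+\lambda^{-1/2}\|f_2\|_Y\\
&+\|z\|_2^{1/2}\|Hz\|_2^{1/2}+\lambda^{-1}\|f\|_2.
\end{split}
\end{equation}

$\bullet$ Let $G\in A$, $u\in Z_\alpha$, and $v\in Z_\beta$. Then
$G\,\nabla u\cdot\nabla v\in L^2_{x,t}$ and
\begin{equation}\label{TRI}
\|\D(G\,\nabla u\cdot\nabla v)\|_F\lesssim
\|G\|_A\cdot\alpha^{d/2}\|u\|_{Z_\alpha}\cdot\beta^{d/2}\|v\|_{Z_\beta}.
\end{equation}

\medskip
{\bf Existence and the Lipschitz bound.} By \eqref{LIN},
$\|W(t)\phi\|_F\leq C_0\|\phi\|_{\B^{d/2}}$ for some $C_0\geq1$. By
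\eqref{TRI}, the formula
\begin{equation*}
T(G,u,v)=\sum_{\alpha,\beta}\D(G\,\nabla P_\alpha u\cdot\nabla P_\beta v)
\end{equation*}
defines a bounded trilinear map $A\times F\times F\to F$. The function
$T(G,u,v)$ vanishes at $t=0$. It satisfies
$HT(G,u,v)=G\,\nabla u\cdot\nabla v$, because the dyadic series of
$\nabla u$ and $\nabla v$ converge absolutely in $L^2_tL^\infty_x$ by
\eqref{basic}.

We regard all spaces as real Banach spaces. By Lemma \ref{algebra}, the
power series $\Gamma(u)=2\sum_{n\geq0}(-1)^nu^n\overline u^{\,n+1}$ defines
a $C^\infty$ map from a neighborhood of $0$ in $F$ to $A$. Thus
$\Phi(u)=T(\Gamma(u),u,u)$ is a $C^\infty$ map from this neighborhood to
$F$, with $\Phi(0)=0$ and $\Phi'(0)=0$. Fix a small $r>0$ such that
$\|\Phi'\|\leq1/2$ on $F_r=\{u:\|u\|_F\leq r\}$, and set
\begin{equation*}
\overline\epsilon_1=r/(2C_0),\qquad\epsilon_1=\overline\epsilon_1/(2C_0).
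\end{equation*}
For $\phi\in B(\overline\epsilon_1)$ the map
\begin{equation}\label{contraction}
u\mapsto W(t)\phi+\Phi(u)
\end{equation}
is a contraction of $F_r$. Its fixed point $\U(\phi)$ solves \eqref{NLS},
and
\begin{equation*}
\sup_{t\in\R}\|\U(\phi)(t)-\U(\phi')(t)\|_{\B^{d/2}}
\leq\|\U(\phi)-\U(\phi')\|_F\leq2C_0\|\phi-\phi'\|_{\B^{d/2}}.
\end{equation*}
Since $\U(0)=0$, the map $\U$ sends $B(\epsilon_1)$ into
$C(\R:B(\overline\epsilon_1))$. As $\B^\infty$ is dense in $\B^{d/2}$, part
(b) will follow once part (a) is proved.

\medskip
{\bf Regularity.} We differentiate along a symmetry, a device familiar from
parabolic equations (compare \cite{An}). Since $I-\Phi'(u)$ is invertible
for $u\in F_r$, the implicit function theorem shows that
$\U:B(\overline\epsilon_1)\to F$ is $C^\infty$. By uniqueness of the fixed
point, $\U$ commutes with translations in $x$. If
$\phi\in\B^\infty\cap B(\overline\epsilon_1)$, then
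$y\mapsto\phi(\cdot+y)$ is a $C^\infty$ map from $\R^d$ to
$B(\overline\epsilon_1)$. Hence $y\mapsto\U(\phi)(\cdot+y,\cdot)$ is a
$C^\infty$ map from $\R^d$ to $F$. Its derivatives at $y=0$ are the
functions $\partial_x^m\U(\phi)$, which therefore belong to
$F\subset C(\R:\B^{d/2})$. So $\U(\phi)\in C(\R:\B^\infty)$.

\medskip
{\bf Uniqueness.} Let $v\in C(\R:\B^\infty\cap B(\overline\epsilon_1))$ be
any solution of the equation, and let $\phi=v(0)$. It suffices to show that
$v=\U(\phi)$ near $t=0$. Indeed, by time translation, the set of times at
which two such solutions agree is then open as well as closed.

The function $f=\Gamma(v)\nabla v\cdot\nabla v$ belongs to
$C(\R:\B^\infty)$. Lemma \ref{product}, with the exponents $(d/2,d/2-1)$
and then $(d/2-1,d/2-1)$, shows that $|f(t)|_{d/2-2}$ is bounded. Hence
\begin{equation*}
\sup_{|t|\leq1}\|P_\lambda f(t)\|_{L^2_x}\leq
C_v\,\lambda^{-d/2}\min(\lambda^2,\lambda^{-1}).
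\end{equation*}
Let $I=[-\delta,\delta]$ with $\delta\leq1$. Let $\widetilde v$ be equal to
$v$ on $I$ and be continued by the free flow outside $I$, so that
$P_\lambda\widetilde v=W(t)P_\lambda\phi+\D(\one_IP_\lambda f)$. By
\eqref{LIN} with $f_2=z=0$,
\begin{equation*}
\|\widetilde v-W(t)\phi\|_F\lesssim C_v\,\delta^{1/2}
\sum_\lambda(1+\lambda^{-1})\min(\lambda^2,\lambda^{-1})
\lesssim C_v\,\delta^{1/2}.
\end{equation*}
Since $\|W(t)\phi\|_F\leq r/2$, the closed set
$\{u\in F_r:u=v\text{ on }I\}$ is nonempty for small $\delta$. The
contraction \eqref{contraction} preserves this set: if $u=v$ on $I$, then
the image of $u$ and the function $v$ solve the same linear equation on
$I$, with forcing $f$ and data $\phi$. The set therefore contains the fixed
point $\U(\phi)$. This proves Theorem \ref{main2}.

\section{Maximal function and local smoothing estimates}\label{linear}

Here we prove \eqref{LIN}, working at frequency $1$. Let
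\begin{equation*}
\|u\|_E=\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tL^{2d/(d-2)}_x}
+\|u\|_M+\|u\|_S.
\end{equation*}
This norm does not increase when $u$ is multiplied by a function of modulus
at most $1$. We will write each Duhamel term as a superposition of free
solutions multiplied by bounded functions, up to a harmless error.

On $\{1/2\leq|\xi|\leq2\}$ we write $1$ as a sum of $2d$ smooth real
functions, each supported in one of the sets
$\{|\xi|\leq4,\ \pm\xi_j\geq c\}$, where $c=1/(4\sqrt d)$. By symmetry it
is enough to consider one of them, $p$, supported in $\{\xi_1\geq c\}$. Let
$\Pi$ be the Fourier multiplier with symbol $p$. The kernel of $W(t)\Pi$ is
\begin{equation*}
K(x,t)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi-it|\xi|^2}p(\xi)\,d\xi.
\end{equation*}
It satisfies
\begin{align}
|K(x,t)|&\lesssim(1+|x|+|t|)^{-d/2}&&\text{for all }(x,t),\label{K1}\\
|K(x,t)|&\lesssim(1+|x|+|t|)^{-d-2}&&\text{if }tx_1\leq0.\label{K2}
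\end{align}
To see this, note that on the support of $p$ we have $|x-2t\xi|\geq|x|/2$
if $|x|\geq16|t|$, and $|x_1-2t\xi_1|\geq2c|t|$ if $tx_1\leq0$. In both
regions the gradient of the phase is therefore $\gtrsim|x|+|t|$, and
integration by parts gives rapid decay. Where $|x|\leq16|t|$, the bound
\eqref{K1} is the dispersive estimate $|K|\lesssim\min(1,|t|^{-d/2})$.

The first lemma is well known (\cite{IK1}, \cite{IK2}), and we include the
usual proof.

\begin{lemma}\label{free}
If $\phi\in L^2_x$ then $\|W(t)\Pi\phi\|_E\lesssim\|\phi\|_{L^2_x}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{free}]
The first two norms are controlled by unitarity and \eqref{strichartz}.
Since $d/2>1$, the bound \eqref{K1} shows that $K\in L^{1,\infty}_j$ for
every $j$, and the same is true with $p^2$ in place of $p$. Convolution
with such a kernel maps $L^{2,1}_j$ to $L^{2,\infty}_j$, so the $TT^*$
argument gives the bound in $M$. Finally, fix $x_1$ and substitute
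$\tau=-|\xi|^2$ for $\xi_1$ in the Fourier integral for $W(t)\Pi\phi$. On
the support of $p$ this substitution is one-to-one, with Jacobian
$2\xi_1\approx1$. Plancherel's theorem in $(x',t)$ gives the bound in
$L^{\infty,2}_1$, and hence in $S$.
\end{proof}

Forcing in $L^{1,2}_1$ produces free solutions cut off to half-spaces. This
principle is from \cite[Section 2]{IK2} and \cite[Section 7]{BIKT}. We
obtain it directly from \eqref{K2}, which allows us to replace the cutoff
$t>0$ by the cutoff $x_1>0$.

\begin{lemma}\label{lateral}
If $f\in L^2_{x,t}\cap L^{1,2}_1$ then
$\|\Pi\D f\|_E+[\Pi\D f]\lesssim\|f\|_{L^{1,2}_1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lateral}]
By truncation and Fatou's lemma we may assume that $f$ is bounded and has
compact support. With $*$ denoting convolution in $(x,t)$ and
$R=(\one_{t>0}-\one_{x_1>0})K$, we have
\begin{equation}\label{split}
i\,\Pi\D f=(\one_{x_1>0}K)*f-K*(\one_{t<0}f)+R*f.
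\end{equation}
Let $\widetilde f(y,\xi',\tau)$ be the Fourier transform of $f(y,x',t)$ in
$(x',t)$, and define $\phi_y$ for $y\in\R$ by
\begin{equation*}
\widehat{\phi_y}(\xi)=\one_{\xi_1\geq c}\,e^{-iy\xi_1}
\widetilde f(y,\xi',-|\xi|^2).
\end{equation*}
The substitution $\tau=-|\xi|^2$ gives
$\|\phi_y\|_{L^2_x}\lesssim\|f(y,\cdot)\|_{L^2_{x',t}}$. By Fubini's
theorem,
\begin{equation*}
K*f=\int_\R W(t)\Pi\phi_y\,dy,\qquad
(\one_{x_1>0}K)*f=\int_\R\one_{x_1>y}W(t)\Pi\phi_y\,dy.
\end{equation*}
Lemma \ref{free} now yields
\begin{equation}\label{slices}
\|K*f\|_E+\|(\one_{x_1>0}K)*f\|_E\lesssim\|f\|_{L^{1,2}_1},
\end{equation}
which controls the first two terms in \eqref{split}.

The kernel $R$ is supported in $\{tx_1\leq0\}$. By \eqref{K2},
$|R|\lesssim\omega\lesssim\omega*\omega$, where
$\omega=(1+|x|+|t|)^{-d-2}$. The function $\omega$ lies in every mixed
Lebesgue space, and the norm of $E$ is dominated by mixed Lebesgue norms
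with exponents at least $2$. Two applications of Young's inequality give
\begin{equation*}
\|R*f\|_E\lesssim\|\omega*|f|\,\|_2\lesssim\|f\|_{L^{1,2}_1}.
\end{equation*}

It remains to bound $[u]$ for $u=\Pi\D f$. The difference
$W(-h)u(t+h)-u(t)$ is the value at time $t$ of $-iK*(\one_{[t,t+h]}f)$. By
\eqref{slices}, its norm in $L^2_x$ is at most
$C\|\one_{[t,t+h]}f\|_{L^{1,2}_1}$. By Minkowski's inequality, the $L^2_t$
norm of this quantity is at most $Ch^{1/2}\|f\|_{L^{1,2}_1}$.
\end{proof}

\begin{lemma}\label{lin}
The linear estimate \eqref{LIN} holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lin}]
By scaling we may take $\lambda=1$. Since $H(W(t)\phi+\D f)=f$, only
$\|\cdot\|_E$ and $[\,\cdot\,]$ have to be estimated. Lemmas \ref{free} and
\ref{lateral}, summed over the $2d$ multipliers, take care of $W(t)\phi$
and $\D f_2$; note that $[W(t)\phi]=0$.

The function $\D f_1$ is the integral in $t'$ of the free solutions
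$W(t)W(-t')f_1(t')$, multiplied by functions of $t$ of modulus at most $1$.
Hence $\|\D f_1\|_E\lesssim\|f_1\|_{L^1_tL^2_x}$. Also, by Young's
inequality,
\begin{equation*}
[\D f_1]\leq\sup_{h>0}h^{-1/2}
\Big\|\int_t^{t+h}\|f_1(t')\|_{L^2_x}\,dt'\Big\|_{L^2_t}
\leq\|f_1\|_{L^1_tL^2_x}.
\end{equation*}

For $\D Hz$ we use the standard transference argument. The function
$\zeta(t)=W(-t)z(t)$ belongs to $H^1(\R:L^2_x)$, with $\|\zeta\|_2=\|z\|_2$
and $\|\partial_t\zeta\|_2=\|Hz\|_2$. If $\widehat\zeta$ is its Fourier
transform in time, then
\begin{equation*}
\D Hz=W(t)(\zeta(t)-\zeta(0))
=\frac1{2\pi}\int_\R(e^{it\tau}-1)W(t)\widehat\zeta(\tau)\,d\tau.
\end{equation*}
The Cauchy--Schwarz inequality on $\{|\tau|\leq\mu\}$ and on
$\{|\tau|>\mu\}$ gives
\begin{equation*}
\|\D Hz\|_E\lesssim\int_\R\|\widehat\zeta(\tau)\|_{L^2_x}\,d\tau
\lesssim\mu^{1/2}\|z\|_2+\mu^{-1/2}\|Hz\|_2,
\end{equation*}
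and we minimize over $\mu>0$. Finally,
$\|\zeta(\cdot+h)-\zeta\|_2\leq\min(2\|z\|_2,h\|Hz\|_2)$, so that
$[\D Hz]^2\leq2\|z\|_2\|Hz\|_2$.
\end{proof}

\section{A dyadic bilinear estimate}\label{bilinear}

We now treat the null form without a coefficient.

\begin{lemma}\label{bi}
Let $0<\alpha\leq1$ and $\|v\|_{Z_1}\leq1$. Suppose that $\psi$ has spatial
spectrum in $\{|\xi|\leq3\alpha\}$ and
\begin{equation}\label{psi}
\|\psi\|_\infty\lesssim1,\qquad\|\psi\|_M\lesssim\alpha^{-1/2},\qquad
\|H\psi\|_2\lesssim\alpha^{1-d/2}.
\end{equation}
Then $2\nabla\psi\cdot\nabla v=f_1+f_2+Hz$, where
$f_1,f_2,z,Hz\in L^2_{x,t}$ and
\begin{equation*}
\|f_1\|_{L^1_tL^2_x}+\|f_2\|_Y+\|z\|_2\|Hz\|_2\lesssim1.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bi}]
Let $w$ be as in Lemma \ref{average}. The functions $\psi$ and $w$ are
bounded with all their space derivatives, and their time derivatives are
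locally square integrable. The Leibniz rule therefore applies, and
\eqref{id2} gives the decomposition with
\begin{equation*}
f_1=-wH\psi,\qquad f_2=2\nabla\psi\cdot\nabla(v-w)-\psi Hw,\qquad z=\psi w.
\end{equation*}
By \eqref{psi} and Bernstein's inequality,
\begin{equation*}
\|\nabla\psi\|_M\lesssim\alpha^{1/2},\qquad
\|H\psi\|_{L^2_tL^d_x}\lesssim1,\qquad
\|\nabla\psi\|_\infty+\|H\psi\|_{L^2_tL^\infty_x}\lesssim\alpha.
\end{equation*}
We write $w=v-(v-w)$ in $f_1$ and in $z$. Then H\"older's inequality,
\eqref{holder}, and \eqref{wbounds} give
\begin{align*}
\|f_1\|_{L^1_tL^2_x}&\leq\|v\|_{L^2_tL^{2d/(d-2)}_x}\|H\psi\|_{L^2_tL^d_x}
+\|v-w\|_2\|H\psi\|_{L^2_tL^\infty_x}\lesssim1,\\
\|f_2\|_Y&\lesssim\|\nabla\psi\|_M\|v-w\|_2+\|\psi\|_M\|Hw\|_2\lesssim1,\\
\|z\|_2&\leq\|\psi\|_M\|v\|_S+\|\psi\|_\infty\|v-w\|_2
\lesssim\alpha^{-1/2}.
\end{align*}
In the same way,
\begin{align*}
\|f_1\|_2&\leq\|w\|_{L^\infty_tL^2_x}\|H\psi\|_{L^2_tL^\infty_x}
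\lesssim\alpha,\\
\|f_2\|_2&\lesssim\|\nabla\psi\|_\infty\|v-w\|_2+\|\psi\|_\infty\|Hw\|_2
\lesssim\alpha^{1/2},\\
\|\nabla\psi\cdot\nabla v\|_2&\leq\|\nabla\psi\|_M\|\nabla v\|_S
\lesssim\alpha^{1/2}.
\end{align*}
Since $Hz=2\nabla\psi\cdot\nabla v-f_1-f_2$, we conclude that
$\|Hz\|_2\lesssim\alpha^{1/2}$.
\end{proof}

\section{A dyadic trilinear estimate}\label{trilinear}

The last step is to move the coefficient inside the gradient.

\begin{lemma}\label{tri}
The trilinear estimate \eqref{TRI} holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tri}]
By symmetry, scaling, and homogeneity we may assume that
\begin{equation*}
\alpha\leq\beta=1,\qquad
\|G\|_A=\alpha^{d/2}\|u\|_{Z_\alpha}=\|v\|_{Z_1}=1.
\end{equation*}
Thus \eqref{basic} holds for $u$ with $\lambda=\alpha$ and for $v$ with
$\lambda=1$. Let $f=G\,\nabla u\cdot\nabla v$. By \eqref{holder},
\begin{equation}\label{fL2}
\|f\|_2\leq\|G\|_\infty\|\nabla u\|_M\|\nabla v\|_S
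\lesssim\alpha^{1/2}\leq1.
\end{equation}
We have to show that
$\sum_\lambda\lambda^{d/2}\|\D P_\lambda f\|_{Z_\lambda}\lesssim1$.

\medskip
{\bf Case 1:} $\lambda\geq16$. The function $\nabla u\cdot\nabla v$ has
spatial spectrum in $\{|\xi|\leq4\}$, so only the pieces $P_\nu G$ with
$\lambda/8\leq\nu\leq8\lambda$ contribute to $P_\lambda f$. By
\eqref{basic}, $\nabla u\cdot\nabla v$ has norm $O(1)$ in
$L^1_tL^\infty_x$ and in $L^2_tL^\infty_x$. Hence \eqref{LIN} gives
\begin{equation*}
\|\D P_\lambda f\|_{Z_\lambda}\lesssim
\|P_\lambda f\|_{L^1_tL^2_x}+\|P_\lambda f\|_2\lesssim
\sum_{\lambda/8\leq\nu\leq8\lambda}\|P_\nu G\|_{L^\infty_tL^2_x}.
\end{equation*}
The sum over $\lambda$ with the weights $\lambda^{d/2}$ is at most
$C\|G\|_A$.

\medskip
{\bf Case 2:} $\lambda\leq8$. Fix a Schwartz function $\rho$ on $\R^{d+1}$
with integral $1$ and with Fourier transform supported in the unit ball.
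Let
\begin{equation*}
\rho_\alpha(x,t)=\alpha^{d+2}\rho(\alpha x,\alpha^2t),\qquad
g=\rho_\alpha*G,\qquad\psi=gu.
\end{equation*}
Clearly $\|g\|_\infty\lesssim1$. Since $\nabla\rho_\alpha$ and
$H\rho_\alpha$ have integral zero, the functions $g-G$, $\nabla g$, and
$Hg$ are the integrals in $(y,h)$ of $\delta_{-y,-h}G$ against
$\rho_\alpha$, $\nabla\rho_\alpha$, and $H\rho_\alpha$. The H\"older
condition in the definition of $A$ therefore gives
\begin{equation}\label{gbounds}
\|G-g\|_M\lesssim\alpha^{-1/2},\qquad\|\nabla g\|_M\lesssim\alpha^{1/2},
\qquad\|Hg\|_M\lesssim\alpha^{3/2}.
\end{equation}

The function $\psi$ satisfies the hypotheses of Lemma \ref{bi}. Indeed, its
spatial spectrum lies in $\{|\xi|\leq3\alpha\}$, and the first two bounds
in \eqref{psi} follow from $|\psi|\lesssim|u|$. For the third, we use
\eqref{holder}, \eqref{basic}, and \eqref{gbounds}:
\begin{equation*}
\|H\psi\|_2\leq\|g\|_\infty\|Hu\|_2+2\|\nabla g\|_M\|\nabla u\|_S
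+\|Hg\|_M\|u\|_S\lesssim\alpha^{1-d/2}.
\end{equation*}
The difference $f-\nabla\psi\cdot\nabla v$ belongs to $L^2_{x,t}$, because
both of its terms do. By \eqref{id1} and the two inequalities in
\eqref{holder},
\begin{equation*}
\|f-\nabla\psi\cdot\nabla v\|_Y\leq
\big(\|G-g\|_M\|\nabla u\|_M+\|u\|_M\|\nabla g\|_M\big)\|\nabla v\|_S
\lesssim1.
\end{equation*}
Absorbing this difference into $f_2$, we see that $f$ itself has a
decomposition $f_1+f_2+Hz$ with the bounds of Lemma \ref{bi}. We apply
$P_\lambda$ to this decomposition and use \eqref{LIN} and \eqref{fL2}:
\begin{equation*}
\sum_{\lambda\leq8}\lambda^{d/2}\|\D P_\lambda f\|_{Z_\lambda}\lesssim
\sum_{\lambda\leq8}\lambda^{d/2}\big(1+\lambda^{-1/2}+\lambda^{-1}\big).
\end{equation*}
The last sum converges because $d\geq3$.
\end{proof}

\end{document}
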